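\documentclass[10pt,a4paper,fleqn]{article}

\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage[numbers]{natbib}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\reals}{\mathbb{R}}
\newcommand{\ex}{\mathbb{E}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Nc}{\mathcal{N}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\ga}{\mathfrak{g}}
\newcommand{\pt}{\partial_t}
\newcommand{\tv}{\tilde v}
\newcommand{\hG}{\hat G}
\newcommand{\bp}{\bar\varphi}
\newcommand{\lle}{\preccurlyeq}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\pair}[2]{\left\langle #1,#2\right\rangle}

\numberwithin{equation}{section}

\begin{document}

\title{Second order discretization of Backward SDEs\\ with non-smooth drivers or with reflection}
\author{Claude}
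\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\citet{CM} discretized BSDEs with order two when the driver is smooth. The equations of stochastic control and optimal stopping fall outside that result, because their drivers have kinks or because they are reflected. We show that second order accuracy survives in both situations, for an elliptic diffusion in any dimension and a Lipschitz terminal condition, uniformly in the starting point. If the driver is a difference of convex Lipschitz functions, an explicit scheme with $n$ steps has error $O(n^{-2})$, and this order is optimal. For reflected equations with a smooth driver, which may depend on $Z$, we prove a pointwise error expansion for Carr's maturity randomization. Extrapolation then gives the error $O(n^{-2+\varepsilon})$ in the supremum norm with $O(n)$ steps. Nothing is assumed about the switching set or the exercise boundary.
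\end{abstract}

\section{Introduction}

We study the discretization in time of the forward-backward system
\begin{equation}\label{BSDE}
\begin{split}
&X_t=x+\int_0^tV_0(X_s)\,ds+\sum_{i=1}^d\int_0^tV_i(X_s)\circ dW^i_s,\\
&Y_t=\Phi(X_T)+\int_t^Tf(X_s,Y_s,Z_s)\,ds+K_T-K_t-\int_t^TZ_s\cdot dW_s,
\end{split}
\end{equation}
where $X$ and the Brownian motion $W$ take values in $\reals^d$. Either $K=0$, or the equation is \emph{reflected}: $Y\ge\Phi(X)$, and $K$ is a continuous nondecreasing process that grows only when $Y=\Phi(X)$. The second case describes an American option with payoff $\Phi$.

Let $L$ be the generator of $X$, let $V=(V_1|\dots|V_d)$ and put $F[\varphi](x)=f(x,\varphi(x),V^*\nabla\varphi(x))$. By \cite{PP,EKPPQ}, $Y_t=u(T-t,X_t)$, where $u(0,\cdot)=\Phi$ and $u$ is the viscosity solution of
\begin{equation}\label{pde}
\pt u=Lu+F[u]
\end{equation}
or, in the reflected case, of
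\begin{equation}\label{obstacle}
\min\{\pt u-Lu-F[u],\ u-\Phi\}=0.
\end{equation}
Without reflection we also have $Z_t=V^*\nabla u(T-t,X_t)$. Thus the time variable of $u$ is the time to maturity, and a backward induction for \eqref{BSDE} runs forward in it.

The Euler scheme of \citet{BT} and \citet{Z} has order $1/2$ for Lipschitz data, and order $1$ for smooth data \cite{GL}. \citet{CM} reached order $2$, and showed that a graded partition compensates for a terminal condition that is only Lipschitz. Runge--Kutta and multistep schemes of higher order followed \cite{CC,Ch}. These higher order results expand $u$ and $F[u]$ to high order, so they need a smooth driver. In applications the driver is often not even $C^1$. This is so for the Hamiltonians of control problems, for $f=|z|$, and for pricing with different borrowing and lending rates \cite{EPQ}. The resulting singularity is present at all times, and grading the partition does not remove it.

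With reflection the solution is not $C^2$, however smooth the data are. Reflecting only at the points of the partition gives orders between $1/4$ and $1/2$ \cite{MZ,BC}, and order $1$ for $Y$ if the payoff is semiconvex and $f$ does not depend on $z$ \cite{BP}. The implicit Euler method for variational inequalities has order $1$ in the energy norm \cite{NSV}. Second order convergence has been observed numerically for a long time \cite{FV,RW,BD}; the error estimate in \cite{BD} is one-dimensional and makes assumptions on the singular set of the solution. \citet{Carr} combined the implicit Euler method, interpreted as a randomization of the maturity, with Richardson extrapolation. \citet{BET} proved that the randomization converges. We know of no published justification of the extrapolation.

This paper treats both kinds of singularity. When $f$ is a difference of convex Lipschitz functions of $(y,z)$, Theorem \ref{mainDriver} gives an explicit scheme, made of conditional expectations, for which
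\[
\sup_x|U_n(x)-u(T,x)|\le Cn^{-2}.
\]
The process $Z$ is approximated in $L^1$ at the same rate. For the reflected equation with a smooth driver, Theorem \ref{mainExpansion} identifies the leading error term of Carr's method on a geometric partition. Corollary \ref{mainRate} deduces that one extrapolation has error $O(n^{-2+\varepsilon})$ at every point off the exercise boundary, and that a bounded number of extrapolations has this error uniformly in $x$.

Both proofs replace smoothness by convexity. The part of a second time derivative that is created by the kink has a sign, so its total mass can be bounded. With reflection this mass is finite only after weighting by a Green function that is killed in the exercise region. The main new tool is a maximal regularity estimate in the corresponding weighted $L^1$ space (Proposition \ref{maxreg}). It uses only the fact that the exercise region is monotone in time.

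Several ideas come from elsewhere. The scheme of Section \ref{sec:driver} is an exponential Adams method \cite{HO}, and differences of convex functions are known to be stable under composition \cite{Hartman}. Averaging the solution of a convex equation to obtain a smooth supersolution is the method of \citet{Krylov}. One-sided bounds on second derivatives were combined with adjoint equations by \citet{LT} and \citet{Evans}. Lemma \ref{entropy} is an entropy version of the bilinear estimates of \citet{DV}.

\section{Preliminaries}

We work under the following assumptions.
\begin{description}
\item[(A)] $V_0,\dots,V_d\in C_b^\infty(\reals^d;\reals^d)$, and $a=\frac12VV^*$ is uniformly positive definite.
\item[(B)] $f(\cdot,0,0)$ is bounded, $f$ is Lipschitz in $(y,z)$ uniformly in $x$, and $|f(x,y,z)-f(x',y,z)|\le C|x-x'|(1+|y|+|z|)$.
\item[(B1)] $f=f_1-f_2$, where $f_1$ and $f_2$ satisfy (B) and are convex in $(y,z)$.
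\item[(B2)] $f$ satisfies (B) and is smooth, each derivative being bounded when $(y,z)$ is bounded.
\item[(C)] $\Phi$ is bounded and Lipschitz.
\end{description}
Assumption (B1) covers the Hamiltonians of drift control problems with bounded Lipschitz coefficients, and it is preserved by finite sums, maxima and minima. Constants $C$ may depend on $d$, $T$ and the data, but never on $n$ or $x$. We write $\norm{\cdot}$ for the supremum norm, $\pair{\cdot}{\cdot}$ for the pairing in $L^2(\reals^d)$, $P_t$ for the semigroup of $X$, and $\delta_k=t_k-t_{k-1}$ for the steps of a partition. Note that $L=\operatorname{div}(a\nabla)+a_0\cdot\nabla$ with $a_0\in C_b^\infty$.

\begin{rem}
As in \cite{CM}, only time is discretized. A step consists of conditional expectations in Section \ref{sec:driver}, and of one stationary obstacle problem in Section \ref{sec:reflection}. We do not treat reflection and a non-smooth driver together, and in the reflected case we do not estimate $Z$.
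\end{rem}

Besides the Schauder and $W^{2,1}_p$ estimates for $\pt-L$, we use the following classical bounds.

\begin{thm}[\cite{LSU,Aronson}]\label{gauss}
Assume (A). There is $C_0$ such that the following holds on bounded time intervals, with $\ga_t$ the density of $N(0,C_0tI)$. The kernel of $P_t$ satisfies
\[
|\pt^j\nabla_x^iP_t(x,y)|\le Ct^{-j-i/2}\,\ga_t(x-y),\qquad i,j\in\{0,1\}.
\]
If $|b|\le C$ and $c\ge-C$, the fundamental solution of $\pt-L-b\cdot\nabla+c$ between the times $s<t$ is at most $C\ga_{t-s}(x-y)$.
\end{thm}

In particular $\norm{\pt^j\nabla^iP_t\Phi}\le Ct^{1/2-j-i/2}$ for $i+j\ge1$ under (C). We shall often use that $\ga_s\le(t/s)^{d/2}\ga_t$ for $s\le t$.

\subsection{Equations with a monotone potential}

The results of this subsection are needed only in Section \ref{sec:reflection}. Here $n$ is a large integer on which all functions may depend, and times lie in $[0,2T]$. A smooth function of $(t,x)$ is \emph{tame} if it and each of its derivatives is bounded by some power of $n$. We write
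\[
A\lle B\quad\text{if, for every $\theta>0$,}\quad A\le C_\theta\bigl(n^\theta B+n^{-1/\theta}\bigr)\quad\text{at all points.}
\]
This relation ignores logarithmic factors and terms smaller than every power of $n$.

Call an operator \emph{admissible} if it has the form
\[
\Hc=\Hc_0-b\cdot\nabla-b_0,\qquad \Hc_0=\pt-L+c,
\]
where $b,b_0,c$ are tame, $|b|+|b_0|\le C$, and $c\ge0$ is \emph{nonincreasing in $t$}. Let $\Gamma(t,s)$ be the propagator of $\Hc$ and put
\[
Rg(t)=\int_0^t\Gamma(t,s)g(s)\,ds,\qquad [\varphi]=R|\Hc\varphi|.
\]
Thus $[\varphi]$ is a function of $(t,x)$. Define $\Gamma_0$ and $R_0$ from $\Hc_0$ in the same way. By the maximum principle and the usual bootstrap, $R$ maps tame functions to tame functions.

Fix $(t_*,x_*)$ and let $G(r,\cdot)$ be the kernel of $\Gamma_0(t_*,r)$ at $x_*$. It solves the adjoint equation $\partial_rG+L^*G=cG$.

\begin{lemma}\label{entropy}
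Let $0<\nu<1/2$ and $s<t\le t_*-\nu$. Let $\varphi\in C_b^\infty$ solve $\Hc_0\varphi=0$ on $[s,t]$, with $0\le\varphi\le1$, and let $I$ be the constant $\pair G\varphi$. Let $\hG$ solve the adjoint equation on $[s,t]$ with $\hG(t)=\zeta G(t)$, where $\zeta\in C_b^\infty$ and $0<\zeta\le1$. Then
\[
\int_s^t\bigl|\langle\hG,\partial_r\varphi\rangle\bigr|\,dr\le C\Lambda,\qquad \Lambda:=I\log(1/\nu)+(1+\norm c)\nu^{1/4}.
\]
\end{lemma}

\begin{proof}
Put $\bp=\varphi+\nu$, so that $\Hc_0\bp=\nu c$ and $\langle\hG,\bp\rangle\le I+\nu$. The chain rule gives
\begin{align*}
\frac d{dr}\langle\hG,\bp\log\bp\rangle&=-\Bigl\langle\hG,\frac{a\nabla\varphi\cdot\nabla\varphi}{\bp}+c\bp\Bigr\rangle+\nu\langle\hG,c(1+\log\bp)\rangle,\\
\frac d{dr}\langle\hG\log\hG,\bp\rangle&=\Bigl\langle\frac{a\nabla\hG\cdot\nabla\hG}{\hG}+(c+\operatorname{div}a_0)\hG,\bp\Bigr\rangle+\nu\langle\hG\log\hG,c\rangle.
\end{align*}
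To justify the second identity, replace $y\log y$ by $(y+\tau)\log(y+\tau)-\tau\log\tau$ and let $\tau\downarrow0$.

Since $\hG\le G$, Theorem \ref{gauss} gives $\hG\le C\nu^{-d/2}$ and $\int\hG^{1/2}dx\le C$. Distinguishing $\hG\ge\nu$ from $\hG<\nu$, we find $|\hG\log\hG|\le C\hG\log(1/\nu)+C\nu^{1/4}\hG^{1/2}$. Integrating the two identities therefore yields
\[
\int_s^t\!\!\int\Bigl(\hG\frac{|\nabla\varphi|^2}{\bp}+\bp\frac{|\nabla\hG|^2}{\hG}+(1+c)\hG\bp\Bigr)dx\,dr\le C\Lambda .
\]
Now $\langle\hG,\partial_r\varphi\rangle=-\langle a\nabla\hG,\nabla\varphi\rangle+\langle\hG,a_0\cdot\nabla\varphi-c\varphi\rangle$, and Young's inequality finishes the proof.
\end{proof}

\begin{prop}\label{maxreg}
Let $\Hc$ be admissible and let $\varphi$ be tame with $\varphi(0)=0$. Then
\[
|\varphi|\le[\varphi],\qquad R|\nabla\varphi|^2\le C\norm{[\varphi]}^2,\qquad R|\pt\varphi|\lle[\varphi].
\]
\end{prop}

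\begin{proof}
The first bound is Duhamel's formula. The second follows on applying $R$ to
\[
\Hc(\varphi^2)=2\varphi\Hc\varphi-(c-b_0)\varphi^2-2a\nabla\varphi\cdot\nabla\varphi .
\]
For the third, let $\nu$ be an arbitrarily high power of $1/n$.

Suppose first that $\Hc=\Hc_0$, and put $g=\Hc_0\varphi$. Dividing by a power of $n$, we may assume $|g|\le1$. Since $\pt\varphi(t)=g(t)+\int_0^t\pt\Gamma_0(t,s)g(s)ds$, it suffices to show that
\begin{equation}\label{maxreg1}
\int_s^{t_*}\pair{G(t)}{|\pt\Gamma_0(t,s)g(s)|}dt\lle\pair{G(s)}{|g(s)|}
\end{equation}
uniformly in $s,t_*,x_*$. By tameness the integrand is at most $n^C$, so times within $\nu$ of $s$ or $t_*$ can be discarded. For the other times we treat the positive and negative parts of $g(s)$ separately. Let $h=\Gamma_0(\cdot,s)g^\pm(s)$.

As $c$ is nonincreasing, $\Hc_0\pt h=-(\pt c)h\ge0$. Hence $r\mapsto\langle\hG,\partial_rh\rangle$ is nondecreasing. Its value at $t$ is at least its mean over $[(s+t)/2,t]$, and Lemma \ref{entropy} gives
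\[
\pair{\zeta G(t)}{\pt h(t)}\ge-\frac{C\Lambda}{t-s},\qquad\text{with } I=\pair{G(s)}{g^\pm(s)}.
\]
Letting $\zeta$ tend to the indicator of $\{\pt h(t)<0\}$, we obtain $\pair{G}{(\pt h)^-}\le C\Lambda/(t-s)$. The integral of $\pair G{\pt h}$ is at most $C\Lambda$, by the same lemma with $\zeta=1$. Therefore
\[
\int_{s+\nu}^{t_*-\nu}\pair G{|\pt h|}dt\le C\Lambda\log(1/\nu),
\]
which proves \eqref{maxreg1}.

In general, the Feynman--Kac and Girsanov formulas express $Rg$ and $R_0g$ by expectations that differ only by a weight with bounded moments of all positive and negative orders. For $g\ge0$, H\"older's inequality gives $Rg\le C_\theta\norm g^\theta(R_0g)^{1-\theta}$, and the same with $R$ and $R_0$ exchanged. So $Rg\lle R_0g\lle Rg$ whenever $0\le g\le n^C$. Consequently
\[
R|\pt\varphi|\lle R_0|\Hc_0\varphi|\lle[\varphi]+R|\varphi|+R|\nabla\varphi| .
\]
To bound the last two terms, let $g=(\Hc\varphi)^\pm$, $h=Rg$ and $\bar h=h+\nu$. Then $Rh\le Ch$, because $\Gamma(t,s)h(s)\le h(t)$. Moreover
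\[
\Hc(\bar h\log\bar h)=(1+\log\bar h)\bigl(g+\nu(c-b_0)\bigr)-\frac{a\nabla h\cdot\nabla h}{\bar h}-(c-b_0)\bar h .
\]
Duhamel's formula gives $R(|\nabla h|^2/\bar h)\lle h$. Hence $R|\nabla h|\le R(|\nabla h|^2/\bar h)+R\bar h\lle h\le[\varphi]$.
\end{proof}

\section{Discretization with a non-smooth driver}\label{sec:driver}

In this section there is no reflection, and (A), (B1), (C) hold. With $g=F[u]$, equation \eqref{pde} reads
\begin{equation}\label{mild}
u(t)=P_t\Phi+\int_0^tP_{t-s}g(s)\,ds .
\end{equation}
By Theorem \ref{gauss} and Gronwall's lemma, $u$, $\nabla u$ and $g$ are bounded on $[0,2T]\times\reals^d$.

The trapezoidal rule of \cite{CM} interpolates the whole integrand in \eqref{mild}. Its error involves $L^2g$, that is, four space derivatives of a function with a kink. We interpolate only $g$, at a fixed point $x$, so that the error involves only $\pt^2g$. The next lemma shows that this derivative is integrable. We use the norms $N_r(\varphi)=\norm{\ga_r*|\varphi|}$. They are translation invariant, nonincreasing in $r$, and comparable to the largest average of $|\varphi|$ over a ball of radius $\sqrt r$.

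\begin{lemma}\label{BV}
Suppose in addition that $f_1,f_2$ satisfy (B2) and that $\Phi\in C_b^\infty$. There are $r_0>0$ and $C$, depending only on $d$, $T$ and the constants in (A), (B1), (C), such that
\[
N_r\Bigl(\int_t^{t+r}|\partial_s^2g(s)|\,ds\Bigr)\le\frac Cr,\qquad 0<r\le r_0,\quad r\le t\le T.
\]
\end{lemma}

\begin{proof}
The solution is smooth with bounded derivatives. Put $w=\pt u$, so that $|\pt g|\le C(|w|+|\nabla w|)$. From \eqref{mild},
\[
w(t)=\pt P_t\Phi+P_{t/2}g(t/2)+\int_0^{t/2}\pt P_{t-s}g(s)\,ds+\int_{t/2}^tP_{t-s}\partial_sg(s)\,ds.
\]
Thus $h(t)=t(\norm{w(t)}+\norm{\nabla w(t)})$ satisfies $h(t)\le C+C\int_0^t(t-s)^{-1/2}h(s)ds$, and so is bounded. Using the formula once more, we obtain $|w|\le Ct^{-1/2}$ and $|\nabla w|\le C/t$.

Let $\zeta\ge0$ be a smooth function of time, equal to $1$ on $[t,t+r]$, supported in $[t-r/2,t+2r]$, with $|\zeta'|\le C/r$. Set
\[
A=N_r\Bigl(\int\zeta|\partial_s^2g|\,ds\Bigr),\qquad B=N_r\Bigl(\int\zeta\bigl(|\partial_sw|+|\nabla\partial_sw|\bigr)ds\Bigr).
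\]
Write $g=g^1-g^2$ according to (B1). By convexity, $\partial_s^2g^i\ge-C(|\partial_sw|+|\nabla\partial_sw|)$, and hence
\[
|\partial_s^2g^i|\le\partial_s^2g^i+C\bigl(|\partial_sw|+|\nabla\partial_sw|\bigr).
\]
Since $\int\zeta\,\partial_s^2g^i\,ds=-\int\zeta'\partial_sg^i\,ds\le C/r$, we get $A\le C/r+CB$.

Next, $(\partial_s-L)(\zeta\partial_sw)=\zeta\partial_s^2g+\zeta'\partial_sw$. Apply Duhamel's formula and Theorem \ref{gauss}, and integrate in time. The kernel $\int_0^{3r}\tau^{-1/2}\ga_\tau\,d\tau$ has mass $C\sqrt r$, so
\[
B\le C\sqrt r\,\Bigl(A+N_r\Bigl(\int|\zeta'\partial_sw|\,ds\Bigr)\Bigr).
\]
The interior $W^{2,1}_2$ estimate for $(\partial_s-L)w=\partial_sg$, on cylinders of radius $\sqrt r$, bounds the last norm by $Cr^{-3/2}$. Thus $A\le C/r+C\sqrt rA$, and we take $r_0$ small.
\end{proof}

We use the partition $t_k=Tk^3/(k^3+(n-k)^3)$, $k=0,\dots,n$, with $n\ge4$, and the following scheme.

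\vspace{2mm}
$\bullet$ \textbf{Initialization:} $U_0=\Phi$.

$\bullet$ \textbf{Backward induction:}
\begin{equation}\label{scheme1}
\begin{split}
&U_{k+1}=P_{\delta_{k+1}}U_k+\int_{t_k}^{t_{k+1}}P_{t_{k+1}-s}\,\hat g_k(s)\,ds,\\
&\hat g_k(s)=F[U_k]+\frac{s-t_k}{\delta_k}\bigl(F[U_k]-F[U_{k-1}]\bigr),\qquad 2\le k\le n-2,
\end{split}
\end{equation}
and $\hat g_k=0$ on the three very short steps $k=0,1,n-1$.

\vspace{2mm}
The integral is a conditional expectation in which $X$ is sampled at an independent uniform time. The gradient $\nabla U_{k+1}$ is given by the same expectations with the Bismut--Elworthy--Li weight.

\begin{thm}\label{mainDriver}
Under (A), (B1) and (C), the scheme \eqref{scheme1} satisfies, for every starting point $x$,
\[
|Y_0-U_n(x)|+\sum_{k=1}^{n-1}\delta_k\,\ex\bigl|Z_{T-t_k}-V^*\nabla U_k(X_{T-t_k})\bigr|\le\frac C{n^2}.
\]
\end{thm}

\begin{proof}
Mollifying $f_1,f_2$ and $\Phi$ preserves the assumptions. For fixed $n$ and $k\ge1$, the functions $U_k$, $u(t_k)$ and their gradients converge uniformly as the mollification is removed. So we may assume that Lemma \ref{BV} applies. We may also assume that $n$ is large.

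Neighbouring steps are comparable, and $\delta_1,\delta_2,\delta_n\le Cn^{-3}$. For $2\le j\le n-2$, each of $s$ and $T-s$ varies by a bounded factor on $[t_{j-1},t_{j+1}]$, and $\delta_{j+1}\le Cn^{-1}\min(t_j,T-t_j)^{2/3}$.

Put $e_k=U_k-u(t_k)$ and define, with all convolutions evaluated at $x$,
\begin{align*}
&\alpha_k=\ga_{T-t_k}*(|e_k|+|\nabla e_k|),\qquad \beta_j=\sup_{t_j<s<t_{j+1}}\ga_{T-s}*|\hat g_j(s)-g(s)|,\\
&\gamma_j=\delta_{j+1}\,\ga_{T-t_j}*\int_{t_{j-1}}^{t_{j+1}}|\partial_s^2g|\,ds .
\end{align*}
Linear extrapolation of $g$ from $t_{j-1},t_j$ has error at most $\delta_{j+1}\int_{t_{j-1}}^{t_{j+1}}|\partial_s^2g|ds$ on $[t_j,t_{j+1}]$. Hence
\begin{equation}\label{beta}
\beta_j\le C(\alpha_j+\alpha_{j-1}+\gamma_j)\quad(2\le j\le n-2),\qquad\beta_0,\beta_1,\beta_{n-1}\le C.
\end{equation}
Since $e_k=\sum_{j<k}\int_{t_j}^{t_{j+1}}P_{t_k-s}(\hat g_j-g)(s)ds$, Theorem \ref{gauss} gives
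\[
|e_n(x)|\le C\sum_{j<n}\delta_{j+1}\beta_j,\qquad\alpha_k\le C\sum_{j<k}\beta_j\int_{t_j}^{t_{j+1}}(t_k-s)^{-1/2}ds .
\]
Multiply the second bound by $\delta_ke^{-\lambda t_k}$ and sum over $1\le k\le n-1$. Treating the terms with $k=j+1$ separately, we get
\[
\sum_k\delta_ke^{-\lambda t_k}\alpha_k\le C\bigl(\lambda^{-1/2}+n^{-1/2}\bigr)\sum_j\delta_{j+1}e^{-\lambda t_j}\beta_j .
\]
For a large constant $\lambda$, the terms $\alpha_j$ coming from \eqref{beta} can be absorbed. It follows that
\[
|e_n(x)|+\sum_k\delta_k\alpha_k\le Cn^{-3}+C\sum_{j=2}^{n-2}\delta_{j+1}\gamma_j .
\]

On each half of $[0,T]$, group the indices $j$ according to the dyadic size $r$ of $\min(t_j,T-t_j)$. Within a group, $\ga_{T-t_j}\le C\ga_\rho$ for a single $\rho\ge r/C$. The intervals $[t_{j-1},t_{j+1}]$ of the group are covered by a bounded number of intervals of length $r/C$ to which Lemma \ref{BV} applies. So the group contributes at most $Cn^{-2}r^{4/3}r^{-1}$, and the sum over all groups is at most $Cn^{-2}$. Finally, the expectation in the statement is at most $C\alpha_k$.
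\end{proof}

\begin{rem}
The order is optimal, and (B1) cannot be replaced by (B). This follows from the usual argument for quadrature. Take $\Phi=0$ and $f=1+\phi(y)$, with $0\le\phi\le1$ supported in $[0,T]$. Then $u$ does not depend on $x$, and $u(T)=T+\int\phi/(1+\phi)\,dy$. A deterministic scheme that evaluates $f$ at $O(n)$ values of $y$ cannot distinguish $\phi=0$ from any $\phi$ that vanishes at the values it then uses. Such a $\phi$ can have integral of order $n^{-2}$ if $|\phi''|\le1$, and of order $n^{-1}$ if only $|\phi'|\le1$ is required.
\end{rem}

\section{Discretization with reflection}\label{sec:reflection}

From now on $u$ solves \eqref{obstacle}, and (A), (B2), (C) hold. The following scheme advances a bounded uniformly continuous function $\varphi$ over a time $\ell\in[n^{-2},T]$. For $N\in\{n,2n\}$ take the geometric partition
\[
t_k=\ell n^{-4}e^{k\kappa},\quad k=0,\dots,N,\qquad\kappa=\frac{4\log n}N .
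\]
The interval $[0,t_0]$ is skipped.

\vspace{2mm}
$\bullet$ \textbf{Initialization:} $U_0=\varphi$.

$\bullet$ \textbf{Backward induction:} $U_k=U_k^{(N)}$ solves
\begin{equation}\label{scheme2}
\min\{\Res_kU,\ U_k-\Phi\}=0,\qquad\Res_kU:=\frac{U_k-U_{k-1}}{\delta_k}-LU_k-F[U_k].
\end{equation}

$\bullet$ \textbf{Extrapolation:} $\Ec_\ell\varphi=2U^{(2n)}_{2n}-U^{(n)}_n$.

\vspace{2mm}
For large $n$, the stationary problem \eqref{scheme2} satisfies the comparison principle and has a unique bounded uniformly continuous viscosity solution \cite{CIL}. When $f=0$,
\[
U_k(x)=\sup_\tau\ex\bigl[\Phi(X_\tau)1_{\tau<\xi}+U_{k-1}(X_\xi)1_{\tau\ge\xi}\bigr],
\]
where $\xi$ is an independent exponential time of mean $\delta_k$. This is Carr's recursion.

Formally, the error of $U_N$ is $\kappa e/2$, where $e$ solves the linearized equation in the continuation region with source $t\pt^2u$. To make sense of this we average $u$ in time, over a window slightly longer than a step, and replace the exercise region by a killing rate. We then build a supersolution and a subsolution of \eqref{scheme2} that agree up to second order. The first lemma converts such barriers into error bounds. It allows an initial error that is small only after smoothing.

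\begin{lemma}\label{comparison}
Let $\Psi\in C_b^\infty$ and $\omega>0$ satisfy
\begin{equation}\label{Psi}
n^{-2}\le\Psi\le2,\qquad P_r\Psi\le\omega(1+\ell/r)\quad\text{for all }r>0,
\end{equation}
and let $B_0,\dots,B_N\in C_b^\infty$.

(i) If $U_0\le B_0+\Psi$, and $B_k\ge\Phi-\omega$ and $\Res_kB\ge-\omega/t_k$ for $k\ge1$, then $U_N-B_N\lle\omega$.

(ii) If $U_0\ge B_0-\Psi$, and for $k\ge1$ at every point $B_k\le\Phi+\omega$ or $\Res_kB\le\omega/t_k$, then $B_N-U_N\lle\omega$.
\end{lemma}

\begin{proof}
Let $C_1$ be a Lipschitz constant of $F[\varphi]$ in $(\varphi,\nabla\varphi)$ and fix $\theta\in(0,1)$. Put $\Psi_0=\Psi$, $\Psi_k=(1-C_2\delta_k-\delta_kL)^{-1}\Psi_{k-1}$ and $h_k=\Psi_k^{1-\theta}$. By concavity,
\[
\frac{h_k-h_{k-1}}{\delta_k}-Lh_k\ge(1-\theta)C_2h_k+\frac\theta{1-\theta}\frac{a\nabla h_k\cdot\nabla h_k}{h_k}\ge C_1(h_k+|\nabla h_k|),
\]
if $C_2=C_2(\theta)$ is large. Define numbers $y_k$ by $y_0=\omega$ and $(y_k-y_{k-1})/\delta_k=C_1y_k+\omega/t_k$, so that $y_N\le C\omega\log n$. Then $B+2h+y$ is a supersolution of \eqref{scheme2} in case (i), and $B-2h-y$ is a subsolution in case (ii).

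As $h_N\le n^{2\theta}\Psi_N$, it remains to show that $\Psi_N\le C\omega$. We have $\Psi_N\le C\,\ex P_\tau\Psi$, where $\tau$ is a sum of independent exponential variables with means at least $\delta_k$. For large $n$, $\sum_{j<k}\delta_j\delta_k\ge\ell^2/4$, and so
\[
\ex[1/\tau]\le\int_0^\infty\prod_k(1+z\delta_k)^{-1}dz\le\int_0^\infty\frac{dz}{1+z^2\ell^2/4}=\frac\pi\ell .
\]
Now use \eqref{Psi}.
\end{proof}

\subsection{Penalization and averaging in time}

Let $\psi$ be a mollification of $\Phi$ at a scale comparable to $n^{-2}$, with $\norm{\psi-\Phi}\le n^{-2}$. Fix a smooth, convex, nonincreasing $\beta_0$ with bounded derivatives, such that $\beta_0(0)=1$ and $\beta_0=0$ on $[1,\infty)$. Put $\beta(y)=Cn^2\beta_0(n^2y)$, where $C$ is so large that $L\psi+F[\psi]+\beta(0)\ge0$. Let $\hat u$ solve
\[
\pt\hat u=L\hat u+F[\hat u]+\beta(\hat u-\psi),\qquad\hat u(0)=\psi,\qquad 0\le t\le3T .
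\]
We record its standard properties. As $\psi$ is a stationary subsolution, $\hat u\ge\psi$ and $\hat u$ is nondecreasing in $t$. Since $0\le\min\{\pt\hat u-L\hat u-F[\hat u],\hat u-\psi\}\le n^{-2}$ and $0\le u(t)-\Phi\le C\sqrt t$, comparison gives
\begin{equation}\label{pen}
\norm{\hat u-u}\le Cn^{-2},\qquad 0\le\hat u(s+t)-\hat u(s)\le C(\sqrt t+n^{-2}).
\end{equation}
In the equation for $|\nabla\hat u|^2$ the penalty contributes $2\beta'\,\nabla\hat u\cdot(\nabla\hat u-\nabla\psi)$, which is nonpositive where $|\nabla\hat u|\ge\norm{\nabla\psi}$. So the maximum principle gives $|\nabla\hat u|\le C$. By bootstrapping, $\hat u$ is tame.

Fix $s\in[0,T]$. All estimates below are uniform in $s$ and $\ell$. For $0\le t\le2\ell$ put
\[
v(t)=\hat u(s+t),\quad w=\pt v,\quad\lambda=\beta(v-\psi),\quad\gamma_0^2=1+|t\nabla w|^2,\quad\Xi=e^{tw}.
\]
Then $0\le\lambda\le Cn^2$, $\lambda$ is nonincreasing in $t$, and $\lambda=0$ where $v-\psi\ge n^{-2}$.

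\begin{lemma}\label{timereg}
We have $0\le tw\le C$ and $-t^2\pt w\lle1$. Moreover
\begin{equation}\label{Xi}
(\pt-L)\Xi\le C/t-\gamma_0^2/C,\qquad|\nabla\Xi|\le C\gamma_0,
\end{equation}
and the propagator of every admissible operator satisfies
\begin{equation}\label{kato}
\int_r^t\Gamma(t,\tau)\gamma_0^2(\tau)\,d\tau\le C\bigl(1+\log(t/r)\bigr).
\end{equation}
\end{lemma}

\begin{proof}
We have $\Hc w=0$, where $c=-\beta'(v-\psi)$ and $b_0+b\cdot\nabla$ is the linearization of $F$ at $v$. This operator is admissible, because $\beta$ is convex and $v$ is nondecreasing. By Theorem \ref{gauss}, $w(t)\le C\ga_t*w(r)$ for $r\le t/2$. Averaging over $r$ and using that $v$ is bounded, we get $tw\le C$.

It follows that $(\pt-L)(tw)\le C/t+C\gamma_0$, and the chain rule gives \eqref{Xi}. By Young's inequality, the first bound in \eqref{Xi} persists when a bounded drift is added to $L$. Duhamel's formula gives \eqref{kato} when $c=b_0=0$, and the general case follows by comparison.

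Finally, $\beta''\ge0$ gives $\Hc\pt w\ge-C\gamma_0^2/t^2$. By \eqref{kato}, $\pt w(t)\ge\Gamma(t,r)\partial_rw(r)-C/t^2$ for $t/2\le r\le t$. Averaging over $r$, we find $-t^2\pt w\le C+CR|t\pt w|$. Since $[tw]=Rw=tw\le C$, Proposition \ref{maxreg} gives $R|t\pt w|\le R|\pt(tw)|+Rw\lle1$.
\end{proof}

Fix $0<\varepsilon<1/4$, on which constants may now depend, and put
\[
\sigma=n^{-1+\varepsilon},\qquad\eta=n^\varepsilon\sigma^2,\qquad D=\sigma t\pt .
\]
Then $\kappa/\sigma\lle n^{-\varepsilon}$. By Lemma \ref{timereg}, $0\le Dv\le C\sigma$, and $D^2v\ge-\eta$ for large $n$. We shall use repeatedly the identity
\begin{equation}\label{commute}
D^j\pt=\pt(D-\sigma)^j .
\end{equation}

Let $\chi$ be a smooth even probability density, positive exactly on $(-1,1)$ and nonincreasing on $[0,1]$. Put
\[
\chi_1(y)=\int_{|y|}^\infty z\chi(z)\,dz,\qquad\chi_2(y)=\int_{|y|}^\infty(z-|y|)\chi(z)\,dz .
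\]
On $[0,\infty)$, $\chi_2$ is smooth and nonincreasing, and $\chi_2''=\chi$. The Landau--Kolmogorov inequality on $[y,\infty)$ therefore gives $|\chi^{(j)}(y)|\le C_{j,\theta}\chi_2(y)^{1-\theta}$ for all $\theta\in(0,1)$. Hence
\begin{equation}\label{kernels}
|\chi^{(j)}|+|\chi_1^{(j)}|\lle\chi_2\le\chi,\qquad j\ge0 .
\end{equation}
Write $\varphi_y(t,x)=\varphi(e^{\sigma y}t,x)$ and $S\varphi=\int\chi(y)\varphi_y\,dy$. Since $(D\varphi)_y=\partial_y\varphi_y$, applying $D$ to such an average amounts to differentiating its kernel and changing the sign. Also
\begin{equation}\label{commS}
t(\pt S-S\pt)\varphi=\int\chi_\sigma(y)(D\varphi)_y\,dy,\qquad\chi_\sigma(y)=\chi(y)\frac{1-e^{-\sigma y}}\sigma,
\end{equation}
and $\chi_\sigma-y\chi$ is $O(\sigma)$ with all its derivatives.

For $0\le t\le\ell$ define
\[
\tv=Sv,\qquad\mu=S\lambda,\qquad p=\tv-\psi+\eta,\qquad Q_2=\tv-v+\eta,\qquad Q_1=Q_2+D\tv .
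\]
The functions $Q_1$ and $Q_2$ will measure first and second order errors. Taylor's formula gives $Q_2=\eta+\int\chi_2\,(D^2v)_y\,dy$, and $\int\chi_2\le1/2$. Together with \eqref{kernels} and the signs of $\lambda$ and $v-\psi$, this yields
\begin{equation}\label{sizes}
\begin{split}
&\eta/2\le Q_2\le p,\qquad\int\chi_2\,|D^2v|_y\,dy\le Q_2,\qquad Q_2\le Q_1\le C\sigma,\\
&|D^j\mu|\lle\mu,\qquad|D^jp|\lle p,\qquad Q_1\lle p .
\end{split}
\end{equation}
Let $S'$ be defined like $S$ with $2\sigma$ in place of $\sigma$, and put $\gamma^2=S'\gamma_0^2$. By \eqref{commS} and an integration by parts, $|(\pt S'-S'\pt)\Xi|\le C/t$. So \eqref{Xi} holds for $S'\Xi$ and $\gamma$, and \eqref{kato} holds for $\gamma$. Since $\gamma^2$ is tame, $R\gamma^2\lle1$ for every admissible operator.

\begin{lemma}\label{averaged}
We have $\pt\tv=L\tv+F[\tv]+\mu+\rho_1+\rho_2$, where $\rho_1,\rho_2$ are tame and
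\[
t\rho_1\ge-C\eta,\qquad t|D^j\rho_1|\lle Q_2,\qquad|D^j\rho_2|\le C_j\sigma^2\gamma^2,\qquad j\ge0 .
\]
Moreover $P_rQ_2(\ell)\le C\eta(1+\ell/r)$ for all $r>0$.
\end{lemma}

\begin{proof}
The equation holds with $\rho_1=(\pt S-S\pt)v$ and $\rho_2=SF[v]-F[\tv]$. By \eqref{commS},
\[
t\rho_1=\int\chi_1\,(D^2v)_y\,dy+\int(\chi_\sigma-y\chi)(Dv)_y\,dy .
\]
The last term and its images under $D^j$ are $O(\sigma^2)$. The bounds on $\rho_1$ now follow from $D^2v\ge-\eta$, \eqref{kernels} and \eqref{sizes}.

For $|y|\le1$ we have $|v_y-v|+|\nabla v_y-\nabla v|\le C\min(1,\sigma\gamma)$. Hence
\begin{equation}\label{Dv}
|\tv-v|+|\nabla(\tv-v)|+|D^j\tv|+|\nabla D^j\tv|\le C_j\min(1,\sigma\gamma),\qquad j\ge1 .
\end{equation}
Fix $(t,x)$ and subtract from $F$ its affine Taylor polynomial at $(v,\nabla v)(t,x)$. This does not change $\rho_2(\cdot,x)$. After the subtraction, $D^jSF[v]$ and $D^jF[\tv]$ are both $O(\sigma^2\gamma^2)$ at $(t,x)$, by the preceding bounds and the chain rule.

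For the last claim we use $D^2v+\eta\ge0$, $\Xi\ge1$ and \eqref{Xi}:
\[
D^2v+\eta\le\Xi\,(D^2v+\eta)=\sigma^2t\,\pt\Xi+\eta\,\Xi\le\sigma^2tL\Xi+C\eta .
\]
It remains to average this against $\chi_2$ and to note that $\norm{P_rL\Xi}\le C(1+1/r)$, by Theorem \ref{gauss}.
\end{proof}

In the rest of the paper, $\Hc$ is the operator with
\[
c=4\mu/p,\qquad b_0+b\cdot\nabla=\text{the linearization of $F$ at $\tv$}.
\]
It is admissible, since $\mu$ is nonincreasing and $p$ is nondecreasing. It does not depend on $N$. By \eqref{sizes} and \eqref{Dv},
\begin{equation}\label{coeff}
c\le Cn^4,\qquad|D^jc|\lle c,\qquad|D^jb|+|D^jb_0|\le C_j\sigma\gamma,\qquad j\ge1 .
\end{equation}
The reflection term $\mu$ is not small. The next lemma shows that killing at rate $c$ makes its effect of second order.

\begin{lemma}\label{gap}
For $j\ge0$ we have $R|D^j\mu|+R|D^j\rho_1|\lle Q_2$ and $R|D^j\rho_2|\lle n^{-\varepsilon}Q_2$. Moreover
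\[
R|D\pt\tv|\lle Q_1,\qquad R|D^j\pt\tv|\lle Q_2\quad(j\ge2).
\]
\end{lemma}

\begin{proof}
Subtracting the equations for $\tv$ and $v$, and using \eqref{Dv} and Lemma \ref{averaged}, we get
\[
\Hc Q_2\ge\mu-\lambda+cQ_2-C\eta(1/t+\gamma^2).
\]
We claim that $cQ_2\ge\lambda$. Where $\lambda>0$ we have $v-\psi<n^{-2}\le p/2$. So $Q_2=p-(v-\psi)\ge p/2$ and $cQ_2\ge2\mu$. Also $2\mu\ge\lambda$, because $\lambda$ is nonincreasing and $\chi$ is even. This proves the claim. By Duhamel's formula, \eqref{kato} and $\eta\le2Q_2$,
\[
\Gamma(t,r)Q_2(r)+\int_r^t\Gamma(t,\tau)\mu(\tau)\,d\tau\le C\bigl(1+\log(t/r)\bigr)Q_2(t).
\]
For tame integrands, times below a high power of $1/n$ can be discarded. Hence $R\mu\lle Q_2$, and $R|g|\lle Q_2$ for every tame $g$ with $t|g|\lle Q_2$. This gives the bounds on $\mu$ and $\rho_1$. For $\rho_2$ we use $R\gamma^2\lle1$ and $\sigma^2\le2n^{-\varepsilon}Q_2$.

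Now apply $D^j$, $j\ge1$, to the equation for $\tv$. By \eqref{commute} and \eqref{Dv},
\[
\Hc D^j\tv=\pt\bigl(D^j-(D-\sigma)^j\bigr)\tv+r_j,\qquad r_j=D^j(\mu+\rho_1+\rho_2)+cD^jp+O(\sigma^2\gamma^2).
\]
Here $R|r_j|\lle Q_2$, since $c|D^jp|\lle\mu$. For $j=1$ the first term is $\sigma\pt\tv\ge0$. Therefore
\[
\sigma R|\pt\tv|=D\tv-Rr_1\lle Q_1,\qquad[D\tv]\lle Q_1 .
\]
For $j\ge2$ the first term is a combination of the functions $\sigma^{j-i}\pt D^i\tv$ with $0\le i<j$. Proposition \ref{maxreg} and induction give $[D^j\tv]\lle\sigma Q_1+Q_2\lle Q_2$. The last two claims follow from \eqref{commute} and one more application of Proposition \ref{maxreg}.
\end{proof}

\subsection{The error expansion}

The difference quotient in \eqref{scheme2} is the value at $t_k$ of
\[
\bar\partial\varphi(t):=\frac{\varphi(t)-\varphi(e^{-\kappa}t)}{(1-e^{-\kappa})t}=\frac1{1-e^{-\kappa}}\int_0^\kappa e^{-y}(\pt\varphi)(e^{-y}t)\,dy .
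\]
Fix an integer $M\ge9/\varepsilon$. Taylor's formula in $y$ gives numbers $|q_i|\le1$, with $q_1=\frac12+O(\kappa)$, such that
\begin{equation}\label{taylor}
\begin{split}
&|\bar\partial\varphi-\pt\varphi+\Nc\varphi|(t)\le(\kappa/\sigma)^{M+1}\sup_{[e^{-\kappa}t,\,t]}|D^{M+1}\pt\varphi|,\\
&\Nc\varphi:=\sum_{i=1}^Mq_i(\kappa/\sigma)^iD^i\pt\varphi .
\end{split}
\end{equation}
Since $t_0\ge n^{-6}$, the remainder is $O(n^{-2})$ at $t_1,\dots,t_N$ whenever $t|D^{M+1}\pt\varphi|\lle1$. This applies to $\tv$, because $t\pt\tv=S(tw)$ gives $t|D^j\pt\tv|\le C_j$.

Let $\alpha\le1$ be a power of $n$. We say that a tame function $g$ has \emph{size} $\alpha$ if
\[
R|g|\lle\alpha Q_1,\qquad R|D^jg|\lle\alpha Q_2\quad\text{for all }j\ge1 .
\]
For such sources we can solve the discrete linearized equation, with room to spare for the quadratic part of the driver.

\begin{lemma}\label{corrector}
Let $g$ have size $\alpha$, with $|g|\le Cn^7$ for $t\ge t_0$, and let $C_*$ be a constant. For either choice of sign there is a tame function $E$ with $|E|\lle\alpha Q_1$ and $|E-Rg|\lle Q_2$ such that, at $t_1,\dots,t_N$,
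\[
\pm\bigl((\Hc-\pt+\bar\partial)E-g\bigr)\ge C_*|\nabla E|^2-Cn^{-2}.
\]
\end{lemma}

\begin{proof}
Put
\[
g_0=g,\qquad E_i=Rg_i,\qquad g_{i+1}=\Nc E_i\pm C_*(M+1)|\nabla E_i|^2,\qquad E=\sum_{i=0}^ME_i .
\]
Then
\begin{equation}\label{telescope}
(\Hc-\Nc)E-g=\pm C_*(M+1)\sum_{i=0}^M|\nabla E_i|^2-g_{M+1}.
\end{equation}

We have $[E_0]\lle\alpha Q_1$, and we claim that $[D^jE_0]\lle\alpha Q_2$ for $j\ge1$. By \eqref{commute} and \eqref{coeff},
\[
|\Hc D^jE_0|\lle|D^jg|+\sum_{i<j}\Bigl(\sigma|\pt D^iE_0|+c|D^iE_0|+\sigma\gamma\bigl(|D^iE_0|+|\nabla D^iE_0|\bigr)\Bigr).
\]
Assume inductively that $[D^iE_0]\lle\alpha Q_1$ for $i<j$. Apply $R$, and use Proposition \ref{maxreg} and $Q_1\le C\sigma$. The first term of the sum contributes $\lle\alpha\sigma^2$. The second contributes $\lle\alpha R(cp)=4\alpha R\mu\lle\alpha Q_2$. By the Cauchy--Schwarz inequality, the third contributes $\lle\sigma(R\gamma^2)^{1/2}\alpha\sigma\lle\alpha\sigma^2$. This proves the claim.

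By \eqref{commute} and Proposition \ref{maxreg}, it follows that for all $j\ge0$
\[
R|D^j\Nc E_0|\lle n^{-\varepsilon}\alpha Q_2,\qquad R\bigl|D^j|\nabla E_0|^2\bigr|\lle\alpha^2\sigma^2\le2n^{-\varepsilon}\alpha Q_2 .
\]
So $g_1$ has size $n^{-\varepsilon}\alpha$, and we can iterate. We obtain $[D^jE_i]\lle n^{-i\varepsilon}\alpha Q_2$ for $i\ge1$ and $j\ge0$. This gives the bounds on $E$ and $E-Rg$. It also gives
\[
|E_i|\le Cn^{-i\varepsilon},\qquad t|D^j\pt E_i|=\sigma^{-1}|D(D-\sigma)^jE_i|\lle n^{-i\varepsilon},\qquad i,j\ge0 .
\]
In particular the remainder in \eqref{taylor} is $O(n^{-2})$ for $E$.

It remains to bound $g_{M+1}$ at a fixed time $t\ge t_0$. Writing $\varphi=P_r\varphi-\int_0^rP_\tau L\varphi\,d\tau$ and optimizing in $r$, we get
\[
\norm{\nabla\varphi}^2\le C\norm\varphi\bigl(\norm{L\varphi}+\norm\varphi\bigr).
\]
The equation $\Hc E_i=g_i$ gives $\norm{LE_i}\le C(n^7+\norm{g_i}+\norm{\nabla E_i})$. Hence $\norm{\nabla E_i}^2\le Cn^{-i\varepsilon}(n^7+\norm{g_i})$, and by induction $\norm{g_{i+1}}\le Cn^{7-i\varepsilon}$. Thus $\norm{g_{M+1}}\le Cn^{-2}$. Since $|\nabla E|^2\le(M+1)\sum_i|\nabla E_i|^2$, the lemma follows from \eqref{taylor} and \eqref{telescope}.
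\end{proof}

\begin{thm}\label{mainExpansion}
Assume (A), (B2) and (C), and let $e=R(t\pt^2\tv)(\ell)$. This function does not depend on $N$, and $|e|\lle1$. Suppose that $|\varphi-\hat u(s)|\le\Psi\le1$, where $\Psi$ satisfies \eqref{Psi} with some $\omega\ge\eta$. Then, for $N\in\{n,2n\}$,
\[
\Bigl|U^{(N)}_N-\hat u(s+\ell)-\frac{2\log n}N\,e\Bigr|\lle Q_2(\ell)+\omega .
\]
Consequently $|\Ec_\ell\varphi-\hat u(s+\ell)|\lle Q_2(\ell)+\omega$.
\end{thm}

\begin{proof}
By Lemma \ref{gap}, $\sigma|e|\lle Q_1\le C\sigma$. The same lemma shows that
\[
g^+=\Nc\tv-\rho_2\quad\text{has size }n^{-\varepsilon},\qquad g^-=g^+-\rho_1-5\mu\quad\text{has size }1,
\]
and that $|Rg^\pm(\ell)-q_1\kappa e|\lle Q_2(\ell)$. Here $q_1$ may be replaced by $1/2$, as $\kappa^2\le\eta$. Both functions are $O(n^7)$ for $t\ge t_0$.

Since $(\tv,\nabla\tv)$ is bounded, (B2) provides a constant $C_*$ such that, for every $h$,
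\[
|F[\tv+h]-F[\tv]-b_0h-b\cdot\nabla h|\le C_*(h^2+|\nabla h|^2).
\]
Let $E^\pm$ be given by Lemma \ref{corrector} for $g^\pm$ and the corresponding sign, and put
\[
B^\pm=\tv+\eta+E^\pm,\qquad B^\pm_k=B^\pm(t_k).
\]
Then $B^\pm-\psi=p+E^\pm$ and $(\eta+E^\pm)^2\le C\eta$, and
\begin{equation}\label{final}
|B^\pm(\ell)-v(\ell)-\kappa e/2|\lle Q_2(\ell).
\end{equation}
By Lemma \ref{averaged} and \eqref{taylor}, $\Res_kB^\pm$ differs by at most $C_*|\nabla E^\pm|^2+C\eta$ from
\[
\mu+\rho_1+\rho_2-\Nc\tv+(\Hc-\pt+\bar\partial)E^\pm-cE^\pm .
\]

For the upper barrier, $|E^+|\lle n^{-\varepsilon}p$, so $|E^+|\le p/4$ for large $n$. Hence $B^+\ge\psi\ge\Phi-n^{-2}$ and $cE^+\le\mu$. Therefore
\[
\Res_kB^+\ge\mu+\rho_1-cE^+-C\eta\ge-C\eta/t_k .
\]
For the lower barrier,
\[
\Res_kB^-\le-4\mu-cE^-+C\eta=-c\,(B^--\psi)+C\eta .
\]
So at every point either $B^-\le\psi\le\Phi+n^{-2}$, or $\Res_kB^-\le C\eta$.

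By \eqref{pen}, $v$ varies by at most $Cn^{-2}$ on $[0,2t_0]$. Hence $Q_1(t_0)\le C\eta$, and $\omega':=\max_\pm\norm{B_0^\pm-v(0)}\lle\eta$. We apply Lemma \ref{comparison} with $\Psi+\omega'$ and $C\omega+\omega'$ in place of $\Psi$ and $\omega$. It gives $U_N-B^+(\ell)\lle\omega$ and $B^-(\ell)-U_N\lle\omega$. With \eqref{final}, this proves the expansion. The term containing $e$ cancels in $\Ec_\ell\varphi$.
\end{proof}

The function $Q_2$ is of second order away from the exercise boundary. By Lemma \ref{averaged} it is of second order everywhere after some smoothing. To obtain a uniform bound we therefore restart the scheme a few times, on intervals of decreasing length. Each interval smooths the error of the previous one, and the last is so short that a first order bound is enough there.

\begin{cor}\label{mainRate}
Assume (A), (B2) and (C). Let $u$ solve \eqref{obstacle}, so that $Y_0=u(T,x)$. The following hold for every $\epsilon>0$ and all large $n$.

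(i) With $\ell=T$ and $\varphi=\Phi$, we have $\|U^{(n)}_n-u(T)\|\le Cn^{-1+\epsilon}$. If $u(T,x)>\Phi(x)$, or if $u(T',x)=\Phi(x)$ for some $T'>T$, then
\[
|\Ec_T\Phi(x)-u(T,x)|\le C(x)\,n^{-2+\epsilon}.
\]

(ii) Fix an integer $J\ge1$, and let $\ell_j=\ell_0n^{-j/J}$, $j=0,\dots,J$, with $\sum_j\ell_j=T$. Then
\[
\sup_{x\in\reals^d}\bigl|\Ec_{\ell_J}\cdots\Ec_{\ell_0}\Phi(x)-u(T,x)\bigr|\le Cn^{-2+1/J+\epsilon}.
\]
This approximation uses $3(J+1)n$ steps \eqref{scheme2}.
\end{cor}

\begin{proof}
Choose $\varepsilon<\min(\epsilon,1)/4$ and recall that $\eta=n^{-2+3\varepsilon}$. By \eqref{pen} we may replace $u$ by $\hat u$ in the bounds.

(i) Apply Theorem \ref{mainExpansion} with $s=0$, $\Psi=n^{-2}$ and $\omega=\eta$. The first bound follows from $|e|\lle1$ and $Q_2\le C\sigma$. For the second it suffices to show that $Q_2(T,x)\le C(x)\eta$. If $u(T,x)>\Phi(x)$, the penalty vanishes on a fixed neighbourhood of $(T,x)$ for large $n$. Interior Schauder estimates then bound $\pt^2\hat u$ near $(T,x)$ uniformly in $n$, so that $|D^2v|\le C(x)\sigma^2$ there. If $u(T',x)=\Phi(x)$, then monotonicity in time and \eqref{pen} give $Q_2(T,x)\le p(T,x)\le C\eta$.

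(ii) Put $s_j=\ell_0+\dots+\ell_{j-1}$, and let $Q^{(j)}$ be the function $Q_2(\ell)$ for $s=s_j$ and $\ell=\ell_j$. We claim that
\begin{equation}\label{induction}
|\Ec_{\ell_j}\cdots\Ec_{\ell_0}\Phi-\hat u(s_{j+1})|\lle Q^{(j)}+\eta n^{1/J}.
\end{equation}
For $j=0$ this is Theorem \ref{mainExpansion}. If it holds for some $j<J$, then for every small $\theta>0$ the left hand side is at most $\Psi=C_\theta n^\theta(Q^{(j)}+\eta n^{1/J})$, and $\Psi\le1$ for large $n$. By Lemma \ref{averaged},
\[
P_rQ^{(j)}\le C\eta(1+\ell_j/r)\le C\eta n^{1/J}(1+\ell_{j+1}/r).
\]
So \eqref{Psi} holds on the next interval with $\omega=C_\theta'n^{\theta+1/J}\eta$. As $\theta$ is arbitrary, Theorem \ref{mainExpansion} gives \eqref{induction} for $j+1$.

Finally, Lemma \ref{timereg} with $s=0$ gives $\pt\hat u\le C/t$. Since $s_J\ge T/(J+1)$ and $\ell_J\le T/n$, we have $Q^{(J)}\le\eta+C\sigma\ell_J\le C\eta$. Now take $j=J$ in \eqref{induction}.
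\end{proof}

\end{document}
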